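\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\ii}{{\rm i}}
\newcommand{\pp}{{\rm p}}
\newcommand{\sh}{{\rm s}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Inverse elastic scattering at a single frequency]{Inverse Elastic Scattering for a Random Potential at a Single Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional time-harmonic elastic wave equation with a generalized Gaussian random potential whose covariance is a classical pseudo-differential operator of order $-m$. Li, Li and Wang proved that, for $\frac53<m\le2$, an isotropic principal symbol is determined by the backscattered amplitudes for two polarizations, averaged over an unbounded frequency band. We prove that one polarization and one arbitrary frequency suffice. With probability one, the backscattered amplitude on any exterior open set determines the realization of the potential itself, and hence the order and the principal symbol. This holds for every $m>0$ and without isotropy, provided that the two wave speeds differ. If an arbitrarily short frequency band is available, then neither randomness nor distinct wave speeds are needed. The proof combines the monodromy of the Green tensor, a rigidity argument at infinity, a zero-one law, and solutions with a quadratic phase.
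\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Elastic waves are a standard probe of media that cannot be inspected directly, from the earth's crust to manufactured parts and soft tissue. When the medium has an irregular fine structure, it is natural to model it by a random field and to ask for the statistics of that field. An experiment, however, sees only one sample of the medium. The instrument also works in a limited range of frequencies and may not record phases. One therefore wants to know how little data from a single realization is enough.

We consider this question for the equation
\begin{equation}\label{a1}
\Delta^*\bm u+\omega^2\bm u-\rho\bm u=-\delta_y\bm a\quad\text{in }\R^2,
\qquad \Delta^*:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot .
\end{equation}
Here $\omega>0$ is the frequency, $y$ is the source point, $\bm a\in\R^2$ is a unit polarization vector, and the Lam\'e parameters satisfy $\mu>0$ and $\lambda+2\mu>0$. The random potential $\rho$ is of the following type.

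\begin{assumption}\label{as}
The potential $\rho$ is a real centered generalized Gaussian random field, almost surely supported in a bounded domain $D$. Its covariance operator $Q_\rho$ is a classical pseudo-differential operator of order $-m$, where $m>0$, with principal symbol $\phi(x,\xi/|\xi|)|\xi|^{-m}$, $\phi\not\equiv0$.
\end{assumption}

The field is called microlocally isotropic if $\phi$ depends only on $x$.

Put $c_\pp=(\lambda+2\mu)^{-1/2}$, $c_\sh=\mu^{-1/2}$, $\kappa_\alpha=c_\alpha\omega$ and $\Phi_\alpha(x,y)=\frac{\ii}4H_0^{(1)}(\kappa_\alpha|x-y|)$ for $\alpha\in\{\pp,\sh\}$. The Green tensor is
\begin{equation}\label{a2}
\bm G(x,y)=\mu^{-1}\Phi_\sh\bm I+\omega^{-2}\nabla\nabla^\top(\Phi_\sh-\Phi_\pp).
\end{equation}
We write $\bm u=\bm G(\cdot,y)\bm a+\bm u^s(\cdot,y)$ and impose the Kupradze--Sommerfeld radiation condition on the compressional and shear parts of $\bm u^s$:
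\begin{equation}\label{a3}
\lim_{r\to\infty}r^{1/2}(\partial_r\bm u^s_\alpha-\ii\kappa_\alpha\bm u^s_\alpha)=0,\qquad r=|x|,\quad\alpha\in\{\pp,\sh\}.
\end{equation}
The backscattered field is $\bm u^s(x,\omega,\bm a):=\bm u^s(x,x)$, and its \emph{amplitude} is $|\bm u^s(x,\omega,\bm a)|$.

The recovery of $\phi$ from one realization goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who treated the planar Schr\"odinger equation. The work closest to ours is that of Li, Li and Wang \cite{LLW}. For isotropic fields with $\frac53<m\le2$, orthonormal vectors $\bm a_1,\bm a_2$, and $x$ in a bounded convex domain $U$ away from $D$, they proved that almost surely
\begin{equation}\label{a4}
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+2}\sum_{j=1}^2|\bm u^s(x,\omega,\bm a_j)|^2d\omega
=\frac{c_\sh^{6-m}+c_\pp^{6-m}}{2^{m+6}\pi^2}\int\frac{\phi(z)}{|x-z|^2}dz,
\end{equation}
and deduced that the amplitudes determine $\phi$. Three-dimensional results with far-field data are given in \cite{CHL,LLM} for the Schr\"odinger equation and in \cite{LLW3} for elastic waves. A stability estimate from a bounded band of far-field correlations is proved in \cite{WXZ}. All these works rest on the Born approximation at high frequencies, and what they recover of the random potential is the principal symbol. For phaseless data at a fixed frequency, the uniqueness results known to us use interference with a second wave. This is produced by superposing incident fields, adding a reference scatterer, or measuring the total field \cite{JL,NN,XZZ,ZSGL}. No such device is available when only the backscattered amplitude is recorded.

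In this work we show that the amplitude at a single frequency determines the potential itself. Let $\mathcal X_s$ be the space of real distributions in $H^{-s}(\R^2)$ supported in $\overline D$, and let $\mathcal X=\bigcup_{s<1}\mathcal X_s$. We call $\omega$ \emph{admissible} for $\rho\in\mathcal X$ if the homogeneous problem has no nonzero radiating solution in $H^1_{loc}$. The direct problem is then well-posed. Uniqueness will hold within a class $\mathcal R\subset\mathcal X$ which does not depend on any probability law (Definition \ref{def:R}). To read the theorems, it suffices to know the following (Lemma \ref{lm:R}):
\begin{itemize}
\item $\mathcal R$ contains $\mathcal X_s$ for every $s<\frac12$, and so all real $L^2$ potentials supported in $\overline D$;
\item $\mathcal R$ contains almost every realization of every field satisfying Assumption \ref{as}.
\end{itemize}
Throughout, $U$ is any nonempty open subset of the unbounded component of $\R^2\setminus\overline D$, and $\bm a$ is any unit vector. A tilde marks objects associated with a second potential $\tilde\rho$. Our main result is the following.

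\begin{theorem}\label{thm1}
Let $\lambda+\mu\ne0$, fix $\omega>0$, and let $\rho$ satisfy Assumption \ref{as}. Then, with probability one, $\omega$ is admissible for $\rho$ and the following holds. If $\tilde\rho\in\mathcal R$ is any potential for which $\omega$ is admissible and
\begin{equation}\label{a5}
|\tilde{\bm u}^s(x,\omega,\bm a)|=|\bm u^s(x,\omega,\bm a)|\quad\text{for all }x\in U,
\end{equation}
then $\tilde\rho=\rho$. In particular, the amplitude on $U$ at the single frequency $\omega$ almost surely determines the order $m$ and the function $\phi$.
\end{theorem}

The condition $\lambda+\mu\neq0$ means that $\kappa_\pp\ne\kappa_\sh$. When it fails, \eqref{a1} splits into two scalar Schr\"odinger equations. Both this condition and the exceptional null set can be removed by using a short band of frequencies.

\begin{theorem}\label{thm2}
Let $\mu>0$, $\lambda+2\mu>0$ and $\rho,\tilde\rho\in\mathcal R$. If \eqref{a5} holds for all $\omega$ in a nonempty open interval of frequencies admissible for both potentials, then $\tilde\rho=\rho$.
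\end{theorem}

Theorem \ref{thm1} strengthens the uniqueness statement of \cite{LLW} in three ways. It uses one frequency and one polarization. It recovers the realization, and it does not require $m$ to be known. Finally, it allows anisotropic symbols and every $m>0$; at $m=0$, which includes white noise, even the scalar equation has to be renormalized \cite{AC}. The data form one real function of two variables, as does the unknown. In general $U$ cannot be replaced by a segment: on an axis of symmetry of $D$ parallel to $\bm a$, a potential and its mirror image produce the same amplitude. On the other hand, our proof uses analytic continuation from $U$ to infinity. This is why $U$ must lie in the unbounded component, and why we obtain no reconstruction formula like \eqref{a4}.

The proof of Theorem \ref{thm1} has three steps. The main one is to recover the missing phase. The Green tensor and its conjugate consist of four pieces: compressional or shear, outgoing or incoming. We continue \eqref{a5} around the point $|x|=\infty$ in the complex plane and separate exponentials. This shows that the identity survives an action of ${\rm SL}_2(\C)\times{\rm SL}_2(\C)$ on the four pieces. The mechanism is the one behind Ramis' density theorem in differential Galois theory \cite[Chapter 8]{PS}, although we use no result of that theory. The enlarged identity forces all far-field patterns of the two potentials to agree, provided that $\rho$ satisfies three nondegeneracy conditions (Theorem \ref{thm:phase}). Second, these conditions hold almost surely at each frequency (Theorem \ref{thm:nd}). Third, the far-field patterns at one frequency determine a potential in $\mathcal R$ (Theorem \ref{thm:ff}).

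The third step uses the quadratic phases of Bukhgeim \cite{Bu}. For scalar $L^p$ potentials, the Born series of his solutions was analyzed in \cite{BTW,CW}. In particular, C\^arstea and Wang \cite{CW} average over the center of the phase and treat the tail of the series separately from its first terms. We apply that scheme to the elastic system with distributional random potentials. For other coefficient problems in planar elasticity, see \cite{IY}.

Section \ref{sec:2} collects facts on the random fields. Section \ref{sec:3} treats the direct problem and nondegeneracy. The Born series with a quadratic phase is studied in Section \ref{sec:4}. The main results are proved in Section \ref{sec:5}, and Section \ref{sec:6} lists what remains open. Two technical proofs are given in the appendices.

\section{Generalized Gaussian random fields}\label{sec:2}

The pairing $\langle\cdot,\cdot\rangle$ and the dot product are always bilinear, and $a\lesssim b$ means $a\le Cb$. Let $\rho$ satisfy Assumption \ref{as}, so that $\E[\langle\rho,\psi_1\rangle\langle\rho,\psi_2\rangle]=\langle Q_\rho\psi_1,\psi_2\rangle$. We use two standard properties of pseudo-differential operators \cite[Chapter VI]{St}. First, the kernel $\mathcal K_\rho$ of $Q_\rho$ is an integrable function supported in $\overline D\times\overline D$ and smooth off the diagonal, with
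\begin{equation}\label{b1}
|\partial^\gamma\mathcal K_\rho(z,z')|\lesssim|z-z'|^{m_0-2-|\gamma|},\qquad m_0=\min\{m,1\}.
\end{equation}
Second, for $\psi\in C_0^\infty(\R^2)$ and a unit vector $\nu$,
\begin{equation}\label{b2}
Q_\rho(\psi e^{\ii N\nu\cdot z})=N^{-m}g_Ne^{\ii N\nu\cdot z},\qquad g_N\to\phi(\cdot,\nu)\psi\ \text{ in }C_0^\infty(\R^2)
\end{equation}
as $N\to\infty$. In particular, $\phi\ge0$. The symbol estimate also gives $\E|\hat\rho(\xi)|^2\lesssim(1+|\xi|)^{-m}$. Hence $\rho$ is a Gaussian element of the Hilbert space $\mathcal X_s$ for every $s>1-\frac m2$, and $\rho\in\mathcal X$ almost surely.

\begin{lemma}\label{lm:sym}
For real $\psi\in C_0^\infty(\R^2)$ and a unit vector $\nu$, almost surely
\begin{equation}\label{b3}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n2^{jm}\big|\langle\rho,\psi e^{\ii2^j\nu\cdot z}\rangle\big|^2=\int\phi(z,\nu)\psi(z)^2dz.
\end{equation}
\end{lemma}

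\begin{proof}
Let $X_j=2^{jm/2}\langle\rho,\psi e^{\ii2^j\nu\cdot z}\rangle$. By \eqref{b2}, $\E|X_j|^2$ tends to the right-hand side, while $\E[X_jX_k]$ and $\E[X_j\overline{X_k}]$ are $O(2^{-\max\{j,k\}})$ for $j\ne k$. By Wick's formula, the average in \eqref{b3} has variance $O(1/n)$. The Borel--Cantelli lemma gives convergence along the squares. This suffices because the terms are nonnegative.
\end{proof}

\section{The direct scattering problem}\label{sec:3}

Fix open discs $B_0\Subset B$ centered at the origin with $\overline D\subset B_0$, and write $\bm H^1(B)=H^1(B)^2$.

\subsection{The Lippmann--Schwinger integral equation}

The product of two $H^1$ functions lies locally in $W^{1,p}$ for all $p<2$, and hence in $H^s$ for all $s<1$. For $\rho\in\mathcal X_s$ with $s<1$, it follows that
\begin{equation}\label{c1}
|\langle\rho,fg\rangle|\lesssim\|\rho\|_{H^{-s}}\|f\|_{H^1(B)}\|g\|_{H^1(B)}.
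\end{equation}
Thus multiplication by $\rho$ maps $H^1(B)$ into $H^{-1}_{comp}$. It is compact, being a norm limit of multiplications by test functions. Convolution with $\bm G$, denoted by $H_\omega$, maps $\bm H^{-1}_{comp}$ to $\bm H^1_{loc}$, and $H_\omega\bm j$ is the unique radiating solution of $(\Delta^*+\omega^2)\bm v=-\bm j$. So $K=H_\omega\rho$ is compact on $\bm H^1(B)$, and $\omega$ is admissible if and only if $I+K$ is invertible. In that case, for $y\notin\overline D$, the problem \eqref{a1}, \eqref{a3} has a unique solution with $\bm u^s\in\bm H^1_{loc}$, given by
\[
\bm u^s+H_\omega(\rho\bm u^s)=-H_\omega(\rho\,\bm G(\cdot,y)\bm a).
\]

For admissible $\omega$, define
\[
T(\bm f,\bm g)=\langle\rho(I+K)^{-1}\bm f,\bm g\rangle,\qquad\bm f,\bm g\in\bm H^1(B).
\]
If $\bm f=(I+K)\bm u$ and $\bm g=(I+K)\bm v$, then $T(\bm f,\bm g)=\langle\rho\bm u,\bm v\rangle+\langle\rho\bm u,H_\omega\rho\bm v\rangle$. Hence $T$ is symmetric, and it depends only on the values of its arguments near $\overline D$. For $x\notin\overline D$ and $\bm c\in\C^2$,
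\begin{equation}\label{c2}
\bm c\cdot\bm u^s(x,\omega,\bm a)=-T(\bm G(x,\cdot)\bm a,\bm G(x,\cdot)\bm c).
\end{equation}
This is real analytic in $x$. Consequently, \eqref{a5} extends to all $x\notin\overline B$.

\subsection{The far-field patterns}

Let $\bm e(\theta)=(\cos\theta,\sin\theta)^\top$, $\bm d_\pp=\bm e$ and $\bm d_\sh=\bm e'$, where a prime denotes $d/d\theta$. The plane waves and, up to normalization, the far-field patterns are
\[
\bm f_\alpha^\theta(z)=\bm d_\alpha(\theta)e^{-\ii\kappa_\alpha\bm e(\theta)\cdot z},\qquad
A_{\alpha\beta}(\theta_1,\theta_2)=T(\bm f_\alpha^{\theta_1},\bm f_\beta^{\theta_2}).
\]
The functions $A_{\alpha\beta}$ are real analytic, and $\overline{\bm f_\alpha^\theta}=-\bm f_\alpha^{\theta+\pi}$. Off the diagonal we have $\bm G=\bm G_\pp^++\bm G_\sh^+$, where $\nabla^\perp=(-\partial_2,\partial_1)^\top$ and
\[
\bm G_\pp^+=-\omega^{-2}\nabla\nabla^\top\Phi_\pp,\qquad
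\bm G_\sh^+=-\omega^{-2}\nabla^\perp(\nabla^\perp)^\top\Phi_\sh.
\]
Put $\bm G_\alpha^-=\overline{\bm G_\alpha^+}$. Since $\Phi_\alpha-\overline{\Phi_\alpha}=\frac\ii2J_0(\kappa_\alpha|x-z|)$, we have
\begin{equation}\label{c3}
(\bm G_\alpha^+-\bm G_\alpha^-)(x,z)=\frac{\ii c_\alpha^2}{4\pi}\int_0^{2\pi}\overline{\bm f_\alpha^\theta(x)}\,\bm f_\alpha^\theta(z)^\top d\theta.
\end{equation}
Equip $\{\pp,\sh\}\times[0,2\pi)$ with the measure $d\varsigma=\frac{c_\alpha^2}{8\pi}d\theta$. The far-field operator on $L^2(d\varsigma)$ is
\[
(\mathsf Ag)(\alpha,\theta)=T(\bm f_g,\bm f_\alpha^\theta),\qquad\bm f_g=\int g(\alpha,\theta)\overline{\bm f_\alpha^\theta}\,d\varsigma.
\]
It is compact, with kernel $-A_{\alpha\beta}(\theta_1,\theta_2+\pi)$.

\begin{lemma}\label{lm:opt}
For $\bm f\in\bm H^1(B)$,
\begin{equation}\label{c4}
\Im T(\bm f,\overline{\bm f})=-\int|T(\bm f,\bm f_\alpha^\theta)|^2d\varsigma.
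\end{equation}
If $\mathsf A$ has infinite rank and $\tilde{\mathsf A}=c\mathsf A$ for a constant $c\ne0$, then $c=1$.
\end{lemma}

\begin{proof}
Let $\bm f=\bm u+H_\omega\bm j$ with $\bm j=\rho\bm u$. Then $T(\bm f,\overline{\bm f})=\langle\rho\bm u,\overline{\bm u}\rangle+\langle\bm j,\overline{H_\omega\bm j}\rangle$. The first term is real, so \eqref{c3} gives \eqref{c4}.

It follows that $\Im(\mathsf Ag,g)=-\|\mathsf Ag\|^2$. Thus $I-2\ii\mathsf A$ is an isometry of index zero, hence unitary. So $\mathsf A$ is compact and normal, with eigenvalues on the circle $|z+\frac\ii2|=\frac12$. The same is true of $c\mathsf A$. If $c\ne1$, the eigenvalues of $\mathsf A$ lie on two different circles through the origin. Then $\mathsf A$ has at most one nonzero eigenvalue, and its rank is finite.
\end{proof}

\subsection{Well-posedness and nondegeneracy}

Set
\[
b_\alpha(\theta)=A_{\alpha\alpha}(\theta,\theta),\qquad
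L_\alpha(\theta)=\frac{b_\alpha'(\theta)}{b_\alpha(\theta)}-\frac{b_\alpha'(\theta+\pi)}{b_\alpha(\theta+\pi)}.
\]

\begin{definition}\label{def:nd}
A potential $\rho\in\mathcal X$ is nondegenerate at $\omega$ if $\omega$ is admissible and the following conditions hold, the first two at $\theta=0$:
\begin{itemize}
\item[(N1)] $b_\sh(\theta)b_\sh(\theta+\pi)\ne A_{\sh\sh}(\theta,\theta+\pi)^2$;
\item[(N2)] $b_\alpha(\theta)b_\alpha(\theta+\pi)\ne0$ for both $\alpha$, and $|L_\pp(\theta)|/\kappa_\pp\ne|L_\sh(\theta)|/\kappa_\sh$;
\item[(N3)] $\mathsf A$ has infinite rank.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:nd}
Let $\rho$ satisfy Assumption \ref{as} and fix $\omega>0$. Then $\omega$ is almost surely admissible. If $\lambda+\mu\ne0$, then $\rho$ is almost surely nondegenerate at $\omega$.
\end{theorem}

The next lemma reduces the proof to the first Born approximation of an arbitrary potential. The support of the law of $\rho$ can have infinite codimension, so it need not contain that potential. We get around this by the known fact that rapid oscillations create an effective potential at second order (see, e.g., \cite{DVW}).

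\begin{lemma}\label{lm:01}
Let $\bm f_k,\bm g_k$, $1\le k\le n$, be real analytic $\C^2$-valued functions on $\R^2$. Let $P$ be a homogeneous polynomial on $\C^n\simeq\R^{2n}$. Suppose that $P\big((\int V\bm f_k\cdot\bm g_k\,dz)_k\big)\ne0$ for some real $V\in C_0^\infty(\R^2)$. Then, almost surely, $\omega$ is admissible and $P\big((T(\bm f_k,\bm g_k))_k\big)\ne0$.
\end{lemma}

\begin{proof}
Fix $s\in(1-\frac m2,1)$. Let $Z\subset\mathcal X_s$ be the closed set of potentials for which the conclusion fails. By the analytic Fredholm theorem, each affine line in $\mathcal X_s$ either lies in $Z$ or meets it in a countable set. Write $\rho=\sum_j\gamma_jh_j$ with independent standard normal variables $\gamma_j$. By Fubini's theorem, $\bm1_Z(\rho)$ is almost surely unchanged when any one $\gamma_j$ is integrated out. The same then holds for finitely many of them. Kolmogorov's zero-one law gives $\mathbb P(\rho\in Z)\in\{0,1\}$.

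Suppose that the probability is one. Then $Z$ contains the support of the law, which is a linear space containing $Q_\rho\psi$ for every real test function $\psi$ \cite[Section 3.6]{Bo}. For $h$ in this space and small real $t$, the form associated with $th$ is
\[
\sum_{l\ge1}t^lT^{(l)},\qquad T^{(l)}(\bm f,\bm g)=(-1)^{l-1}\langle h(H_\omega h)^{l-1}\bm f,\bm g\rangle.
\]
The polynomial $P$ vanishes on this form, identically in $t$.

Choose a disc $O$ and pairwise nonparallel unit vectors $\nu_1,\nu_2,\nu_3$ such that $\phi(\cdot,\nu_j)>0$ on $O$. Given real $\psi_j\in C_0^\infty(O)$, take
\[
h=N^{m+1}\sum_{j=1}^3Q_\rho\Big(\frac{\psi_j\cos(N\nu_j\cdot z)}{\phi(\cdot,\nu_j)}\Big)
=N\sum_{j=1}^3\Re\big(g_{j,N}e^{\ii N\nu_j\cdot z}\big).
\]
By \eqref{b2}, $g_{j,N}\to\psi_j$ in $C_0^\infty$. On smooth arguments, $T^{(1)}=O(N^{-\infty})$ and $T^{(l)}=O(N^l)$. Locally, $H_\omega$ is a pseudo-differential operator with principal symbol $|\xi|^{-2}\Pi(\xi/|\xi|)$, where $\Pi(\nu)=c_\sh^2\bm I+(c_\pp^2-c_\sh^2)\nu\nu^\top$. Therefore
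\[
\lim_{N\to\infty}\big(T^{(2)}(\bm f_k,\bm g_k)\big)_k=-\tfrac12\mathcal L(\psi_1^2,\psi_2^2,\psi_3^2),
\]
where
\[
\mathcal L(V_1,V_2,V_3)=\Big(\sum_j\int V_j\,\bm f_k\cdot\Pi(\nu_j)\bm g_k\,dz\Big)_k.
\]
Consider the coefficient of $t^{2\deg P}$. Each of its terms either involves only $T^{(2)}$ or contains a factor $T^{(1)}$. Letting $N\to\infty$, we get $P(\mathcal L(\psi_1^2,\psi_2^2,\psi_3^2))=0$.

Now let $V_j\in C_0^\infty(O)$ be real, and let $\chi\in C_0^\infty(O)$ be real and equal to one on their supports. For large $t$, $V_j+t\chi^2=(\chi\sqrt{t+V_j})^2$ is a square. A polynomial in $t$ that vanishes for large $t$ is zero, so $P(\mathcal L(V_1,V_2,V_3))=0$. The matrices $\nu_j\nu_j^\top$ span the symmetric matrices. If $\bm I=\sum r_j\nu_j\nu_j^\top$, then $\sum r_j\Pi(\nu_j)=(c_\pp^2+c_\sh^2)\bm I$. Hence $P$ vanishes at $(\int V\bm f_k\cdot\bm g_k\,dz)_k$ for all real $V\in C_0^\infty(O)$. These vectors fill a real subspace of $\C^n$. By analyticity, its annihilator is unchanged if $O$ is replaced by $\R^2$. This contradicts the hypothesis.
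\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
Admissibility is the case $P=1$. After clearing denominators and squaring, (N1) and (N2) say that certain homogeneous polynomials in values of $T$ are nonzero. In the Born approximation,
\[
b_\alpha(\theta)=\int Ve^{-2\ii\kappa_\alpha\bm e(\theta)\cdot z}dz=\overline{b_\alpha(\theta+\pi)},\qquad A_{\sh\sh}(0,\pi)=-\int V\,dz.
\]
Since $\kappa_\pp\ne\kappa_\sh$, the nine functions $1$, $e^{\pm2\ii\kappa_\alpha z_1}$, $z_2e^{\pm2\ii\kappa_\alpha z_1}$ are linearly independent. So there is a real $V$ with $\int V=0$, $b_\pp(0)=b_\sh(0)=1$, $b_\pp'(0)=0$ and $b_\sh'(0)=\ii$. These values satisfy (N1) and (N2).

For (N3), take distinct plane waves $\bm g_1,\dots,\bm g_n$ of compressional type, and apply Lemma \ref{lm:01} to $\det(T(\overline{\bm g_k},\bm g_l))_{k,l\le n}$. For $V\ge0$, $V\not\equiv0$, its Born approximation is a positive Gram determinant. Thus, almost surely, the kernel of $\mathsf A$ has nonzero minors of every size.
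\end{proof}

\section{The Born series with a quadratic phase}\label{sec:4}

\subsection{Construction of the series}

In this section we identify $\R^2$ with $\C$ and represent a vector $\bm u\in\C^2$ by $(u_1+\ii u_2,u_1-\ii u_2)^\top$. Since $\nabla\cdot\bm u=\partial(u_1+\ii u_2)+\bar\partial(u_1-\ii u_2)$, the elastic operator factorizes as
\[
\Delta^*=\overline{\mathcal D}\,\mathsf C\,\mathcal D,\qquad
\mathsf C=2\begin{bmatrix}\lambda+3\mu&\lambda+\mu\\ \lambda+\mu&\lambda+3\mu\end{bmatrix},
\]
where $\mathcal D=\diag(\partial,\bar\partial)$ and $\overline{\mathcal D}=\diag(\bar\partial,\partial)$. Here $\det\mathsf C=16\mu(\lambda+2\mu)>0$. Let $c_1$ and $c_2$ be the diagonal and off-diagonal entries of $\mathsf C^{-1}$.

For $\tau\ge1$ and $z_0\in B$, put
\[
\varphi=\tfrac\tau2(z-z_0)^2,\qquad E=e^{\ii(\varphi+\bar\varphi)},\qquad\mathsf P=\diag(e^{-\ii\bar\varphi},e^{\ii\varphi}).
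\]
The matrix $\mathsf P$ commutes with $\mathcal D$, and $\diag(e^{\ii\varphi},e^{-\ii\bar\varphi})$ commutes with $\overline{\mathcal D}$. For $\bm u=\mathsf P\bm v$, the equation $\Delta^*\bm u=V\bm u$ is therefore equivalent to
\begin{equation}\label{d1}
\overline{\mathcal D}\,\mathsf M^{-1}\mathcal D\bm v=\mathsf EV\bm v,\qquad
\mathsf M=\begin{bmatrix}c_1E&c_2\\c_2&c_1\overline E\end{bmatrix},\quad\mathsf E=\diag(\overline E,E).
\end{equation}

Fix a disc $B_1\Supset B$ and a real $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B$. For $\rho\in\mathcal X_\sigma$, $\sigma<1$, let $V=\rho-\omega^2\chi$ and
\[
\mathcal S\bm v=\mathcal D^{-1}\chi\mathsf M\,\overline{\mathcal D}^{-1}(\mathsf EV\bm v),\qquad\eta=\|EV\|_{H^{-\sigma}}.
\]
The inverses are Cauchy transforms, which gain one derivative locally. With $\bm v_0=(0,1)^\top$, define the Born terms
\[
t_n=t_n(\tau,z_0)=\langle EV,(\mathcal S^{n-1}\bm v_0)_2\rangle,\qquad n\ge1.
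\]
Since $\mathsf M$ is bounded and $V$ is real, \eqref{c1} applied on $B_1$ gives
\begin{equation}\label{d2}
\|\mathcal S\|_{\mathcal L(\bm H^1(B_1))}\le C_0\eta,\qquad|t_n|\le(C_0\eta)^n,
\end{equation}
with $C_0$ independent of $\tau$ and $z_0$. If $C_0\eta\le\frac12$, then $\bm v=(I-\mathcal S)^{-1}\bm v_0$ solves \eqref{d1} in $B$, and $\langle EV,v_2\rangle=\sum_nt_n$.

For $\psi\in C_0^\infty(B)$, put $\psi_\tau=\frac\tau\pi e^{\ii\tau\Re z^2}*\psi$. Then $\hat\psi_\tau(\xi)=e^{-\ii(\xi_1^2-\xi_2^2)/4\tau}\hat\psi(\xi)$. So $\psi_\tau$ is bounded in every Sobolev space and tends to $\psi$ there. Hence
\begin{equation}\label{d3}
\frac\tau\pi\int\psi\,t_1\,dz_0=\langle V,\psi_\tau\rangle\to\langle V,\psi\rangle\quad\text{as }\tau\to\infty.
\end{equation}
Fix a countable dense set $\Psi\subset C_0^\infty(B)$.

\begin{definition}\label{def:R}
A potential $\rho$ belongs to $\mathcal R$ if there are $\sigma<1$ and an integer $N\ge2$ such that $\rho\in\mathcal X_\sigma$ and, for every $\omega>0$,
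\begin{equation}\label{d4}
\tau\int_B\eta^Ndz_0\to0,\qquad\tau\int_B\psi\,t_n\,dz_0\to0\quad(2\le n<N,\ \psi\in\Psi)
\end{equation}
as $\tau=2^j\to\infty$.
\end{definition}

\begin{lemma}\label{lm:R}
{\rm(i)} $\mathcal X_s\subset\mathcal R$ for $s<\frac12$. {\rm(ii)} Under Assumption \ref{as}, $\rho\in\mathcal R$ almost surely.
\end{lemma}

\begin{proof}
Part (ii) is proved in Appendix \ref{app:1}. For (i), we may assume $s\ge0$. Take $N=2$ and $\sigma\in(s+\frac12,1)$, and let $V_\tau=e^{\ii\tau\Re z^2}V$. Up to a constant unimodular factor, $EV$ is a modulation of $V_\tau$ with frequency $-2\tau\bar z_0$. Hence
\begin{align*}
\int_B\eta^2dz_0&\lesssim\int|\hat V_\tau(\xi)|^2\int_B(1+|\xi-2\tau\bar z_0|)^{-2\sigma}dz_0\,d\xi\\
&\lesssim\int|\hat V_\tau|^2(\tau+|\xi|)^{-2\sigma}d\xi
\le\tau^{2s-2\sigma}\int|\hat V_\tau|^2(\tau+|\xi|)^{-2s}d\xi.
\end{align*}
Multiplication by a cutoff of $e^{\ii\tau\Re z^2}$ is uniformly bounded in the norm $\|(\tau+|\xi|)^t\hat f\|_{L^2}$ for $t=0,1$. By interpolation and duality, this also holds for $t=-s$. The last integral is therefore $O(\|V\|_{H^{-s}}^2)$, and $2s-2\sigma<-1$.
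\end{proof}

\subsection{Uniqueness from the far-field patterns}

\begin{theorem}\label{thm:ff}
Let $\rho,\tilde\rho\in\mathcal R$, and let $\omega$ be admissible for both. If $\tilde A_{\alpha\beta}=A_{\alpha\beta}$ for all $\alpha,\beta$, then $\tilde\rho=\rho$.
\end{theorem}

\begin{proof}
Call $\bm f\in\bm H^1(B)$ free if $(\Delta^*+\omega^2)\bm f=0$ in $B$. For such $\bm f$, let
\[
\bm j_{\bm f}=\tilde\rho(I+\tilde K)^{-1}\bm f-\rho(I+K)^{-1}\bm f,
\]
so that $\langle\bm j_{\bm f},\bm g\rangle=(\tilde T-T)(\bm f,\bm g)$. If $\bm j_{\bm f}$ annihilates all plane waves, then both parts of $H_\omega\bm j_{\bm f}$ have zero far field. By Rellich's lemma, $H_\omega\bm j_{\bm f}$ then vanishes outside $B_0$, and so $\bm j_{\bm f}=-(\Delta^*+\omega^2)H_\omega\bm j_{\bm f}$ annihilates all free fields. By hypothesis, this applies when $\bm f$ is a plane wave. By the symmetry of $\tilde T-T$, it then applies to every free $\bm f$.

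Let $\mathcal O_\tau\subset B$ be the set of $z_0$ for which $C_0\eta\le\frac12$ and $C_0\tilde\eta\le\frac12$. For $z_0\in\mathcal O_\tau$, put $\bm v=(I-\mathcal S)^{-1}\bm v_0$ and $\bm u=\mathsf P\bm v$. Then $\bm f=(I+K)\bm u$ is free. The solution $\tilde{\bm u}=(I+\tilde K)^{-1}\bm f$ satisfies $\bm u-\tilde{\bm u}=H_\omega\bm j_{\bm f}$. Thus $\bm h=\mathsf P^{-1}(\bm u-\tilde{\bm u})$ is supported in $\overline{B_0}$. Extend it by zero and set $\tilde{\bm v}=\bm v-\bm h$. By \eqref{d1},
\begin{equation}\label{d5}
\overline{\mathcal D}\,\mathsf M^{-1}\mathcal D\bm h=\mathsf E(V\bm v-\tilde V\tilde{\bm v})
\end{equation}
in $B$, and both sides vanish outside $\overline{B_0}$. Cauchy transforms are left inverses on compactly supported distributions. Hence \eqref{d5} yields $\bm h=\mathcal S\bm v-\tilde{\mathcal S}\tilde{\bm v}$, that is, $\tilde{\bm v}=(I-\tilde{\mathcal S})^{-1}\bm v_0$. Pairing the second component of \eqref{d5} with $1$ gives $\sum_nt_n=\sum_n\tilde t_n$ on $\mathcal O_\tau$.

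We claim that
\[
\Big|\sum_{n<N}t_n-\sum_{n<\tilde N}\tilde t_n\Big|\lesssim\eta^N+\tilde\eta^{\tilde N}\quad\text{for all }z_0\in B.
\]
On $\mathcal O_\tau$ this is the bound for the tails given by \eqref{d2}. Elsewhere, the right-hand side is bounded below, and the left-hand side is $O(1+\eta^N+\tilde\eta^{\tilde N})$. This proves the claim. Together with \eqref{d3} and \eqref{d4}, it gives $\langle V-\tilde V,\psi\rangle=0$ for all $\psi\in\Psi$.
\end{proof}

\section{The inverse scattering problem}\label{sec:5}

It remains to pass from the amplitude to the far-field patterns. Let $\rho,\tilde\rho\in\mathcal X$, and let $\omega$ be admissible for both. For an index $i=(\alpha,\pm)$, write $\bm G_i=\bm G_\alpha^\pm(x,\cdot)$ and $k_i=\pm\kappa_\alpha$. Put $\theta_i=\theta$ for the plus sign and $\theta_i=\theta+\pi$ for the minus sign. Vectors $\xi=(\xi_i)\in\C^4$ are also written as $(\xi_\pp,\xi_\sh)\in\C^2\times\C^2$.

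Let $S$ be a bounded symmetric bilinear form on $\bm H^1(B)$. Define $A^S_{\alpha\beta}$ in the same way as for $T$. For $x\notin\overline B$, define symmetric matrices $\bm W^S_{ij}(x)$ by
\[
\bm c_1\cdot\bm W_{ij}^S\bm c_2=\tfrac12\big[S(\bm G_i\bm c_1,\bm G_j\bm c_2)+S(\bm G_j\bm c_1,\bm G_i\bm c_2)\big],
\]
and set
\[
\bm w^S_{ij}=\bm W^S_{ij}\bm a,\qquad\bm w^S(\xi)=\sum_{i,j}\xi_i\xi_j\bm w^S_{ij}.
\]
The conjugate form is $S^*(\bm f,\bm g)=\overline{S(\overline{\bm f},\overline{\bm g})}$. The vector $\bm w^{S^*}_{ij}$ is obtained from $\bm w^S_{ij}$ by reversing the signs in both indices and conjugating. Put
\[
F(\xi,\zeta;x)=\bm w^{\tilde T}(\xi)\cdot\bm w^{\tilde T^*}(\zeta)-\bm w^T(\xi)\cdot\bm w^{T^*}(\zeta).
\]
Let $\xi^+=((1,0),(1,0))$ and $\xi^-=((0,1),(0,1))$. By \eqref{c2}, the hypothesis \eqref{a5} says that $F(\xi^+,\xi^-;x)=0$ for all $x\notin\overline B$.

\subsection{The continuation of the amplitude}

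Define the nondegenerate bilinear form
\[
\Omega(\xi,\zeta)=\det(\xi_\pp,\zeta_\pp)-\det(\xi_\sh,\zeta_\sh).
\]

\begin{lemma}\label{lm:gal}
Assume \eqref{a5}, and let $x\notin\overline B$. Then $F(\xi^+,\xi^+;x)=0$. If $\lambda+\mu\ne0$, then $F(\xi,\zeta;x)=0$ whenever $\Omega(\xi,\zeta)=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed set of pairs $(\xi,\zeta)$ for which $F(\xi,\zeta;\cdot)\equiv0$. By analyticity, it suffices to test this for large $|x|$. The matrices $X$ such that $(e^{tX}\xi,e^{tX}\zeta)\in Z$ for all $(\xi,\zeta)\in Z$ and $t\in\C$ form a complex Lie algebra $\mathfrak g$. We exhibit two of its elements.

Fix $\theta$ and put $x=r\bm e(\theta)$. For $z\in\overline B$, the function
\[
|x-z|=r\big(1-2\bm e\cdot z/r+|z|^2/r^2\big)^{1/2}=r+O(1)
\]
is holomorphic and single-valued for large complex $r$. When $r$ goes once around a large circle, $H_0^{(1)}$ and $H_0^{(2)}$ change by $-4J_0$ and $4J_0$, respectively. Thus $\bm G_\alpha^\pm$ becomes $\bm G_\alpha^\pm-2(\bm G_\alpha^+-\bm G_\alpha^-)$. This continuation has the same effect on $F$ as applying $I-2\mathsf N$ to $\xi$ and $\zeta$, where
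\[
\mathsf N=\mathsf N_0\oplus\mathsf N_0,\qquad\mathsf N_0=\begin{bmatrix}1&1\\-1&-1\end{bmatrix},\qquad\mathsf N^2=0.
\]
So $Z$ is invariant under $e^{t\mathsf N}$ for $t\in2\mathbb Z$. Since $F$ depends polynomially on $t$, we get $\mathsf N\in\mathfrak g$.

Next, fix $(\xi,\zeta)\in Z$. Group the monomials $\xi_i\xi_j\zeta_{i'}\zeta_{j'}$ of $F$ according to the value of $\gamma=k_i+k_j+k_{i'}+k_{j'}$. This gives a finite sum
\[
0=F(\xi,\zeta;r\bm e)=\sum_\gamma e^{\ii\gamma r}F_\gamma(r).
\]
By the asymptotics of the Hankel functions, each $F_\gamma$ is holomorphic and bounded in a half-plane $\Re r\ge R$. Suppose that they do not all vanish, and take the largest $\gamma$ with $F_\gamma\not\equiv0$. The identity shows that $F_\gamma(R-\ii y)$ decays exponentially as $y\to+\infty$. But a nonzero bounded holomorphic function in the half-plane satisfies
\[
\int_\R\frac{\log|F_\gamma(R+\ii y)|}{1+y^2}dy>-\infty
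\]
(see \cite[Chapter III]{Ko}), a contradiction. Hence every $F_\gamma$ vanishes. Applying $e^{t\mathsf K}$, where $\mathsf K=\diag(k_i)$, multiplies $F_\gamma$ by $e^{t\gamma}$. Therefore $\mathsf K\in\mathfrak g$.

It follows that $\mathfrak g$ contains the components of $\mathsf N$ in the eigenspaces of ${\rm ad}\,\mathsf K$. The corresponding eigenvalues are $0,\pm2\kappa_\pp,\pm2\kappa_\sh$. If $\kappa_\pp\ne\kappa_\sh$, we obtain each of the four off-diagonal matrix units in the two blocks. They generate $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Since $Z$ is a cone containing $(\xi^+,\xi^-)$, it contains every pair with $\det(\xi_\pp,\zeta_\pp)=\det(\xi_\sh,\zeta_\sh)\ne0$. These pairs are dense in the irreducible quadric $\{\Omega=0\}$. If $\kappa_\pp=\kappa_\sh$, we obtain the diagonal copy of $\mathfrak{sl}_2$. Then $Z$ contains all pairs with $\xi_\pp=\xi_\sh$ and $\zeta_\pp=\zeta_\sh$. In both cases, $(\xi^+,\xi^+)\in Z$.
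\end{proof}

\subsection{The analysis at infinity}

Put $a_\alpha(\theta)=\bm a\cdot\bm d_\alpha(\theta)$, and let $\odot$ denote the symmetrized tensor product. The following consequence of the stationary phase method is proved in Appendix \ref{app:2}.

\begin{lemma}\label{lm:asy}
Let $i=(\alpha,\pm)$, $j=(\beta,\pm)$ with independent signs, and $x=r\bm e(\theta)$.
\begin{itemize}
\item[(i)] As $r\to\infty$, $re^{-\ii(k_i+k_j)r}\bm W^S_{ij}$ has an asymptotic expansion in powers of $1/r$, uniformly in $\theta$ and with smooth coefficients. Its constant term is $\Gamma_i\Gamma_jA^S_{\alpha\beta}(\theta_i,\theta_j)\,\bm d_\alpha\odot\bm d_\beta$, where the $\Gamma_i$ are nonzero constants.
\item[(ii)] Suppose that $A^S_{\alpha\alpha}(\theta+t,\theta-t)=b(\theta)t^{2n}+O(t^{2n+2})$ for all $\theta$, and put $b_i(\theta)=b(\theta_i)$. Then
\begin{align*}
\bm w^S_{ii}=C_{i,n}\frac{e^{2\ii k_ir}}{r^{n+1}}\Big\{&\big(a_\alpha b_i+O(r^{-1})\big)\bm d_\alpha\\
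&+\Big(\frac{a_\alpha b_i'-2na_\alpha'b_i}{2\ii k_ir}+O(r^{-2})\Big)\bm d_\alpha'\Big\},
\end{align*}
where the constant $C_{i,n}\ne0$ does not depend on $S$.
\item[(iii)] Let both signs be plus. Then $\bm w^S_{ij}=O(r^{-\infty})$ for $\theta$ in an interval if and only if $A^S_{\alpha\beta}\equiv0$.
\end{itemize}
\end{lemma}

We also need an algebraic fact.

\begin{lemma}\label{lm:alg}
Let $M\ne0$ be a linear map of the space of linear forms on $\C^4$ into itself. Let $\mathcal V$ be the span of the quadratic forms $l\cdot Ml$. If $\dim\mathcal V\le4$, then $\dim\mathcal V=4$ and all elements of $\mathcal V$ have a common linear factor.
\end{lemma}

\begin{proof}
The map $M$ is not scalar, since otherwise $\dim\mathcal V=10$. So $l$ and $Ml$ are independent for $l$ in a dense open set. Fix such an $l$. By polarization, $l_1\mapsto l\cdot Ml_1+l_1\cdot Ml$ maps into $\mathcal V$. If $l_1$ is in its kernel, then $l$ divides $l_1\cdot Ml$. Thus $l_1=cl$ and $2c\,l\cdot Ml=0$, so $l_1=0$. Hence the map is injective, its image is $\mathcal V$, and every element of $\mathcal V$ vanishes on the plane $\{l=Ml=0\}$.

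In particular, $Ml_1$ vanishes on this plane whenever $l_1$ does not, and so for all $l_1$. The range of $M$ therefore lies in the span of $l$ and $Ml$. Choosing $l$ outside this range, we see that $M$ has rank one.
\end{proof}

\begin{theorem}\label{thm:phase}
Let $\lambda+\mu\ne0$, and let $\rho\in\mathcal X$ be nondegenerate at $\omega$. If $\omega$ is admissible for $\tilde\rho\in\mathcal X$ and \eqref{a5} holds, then $\tilde A_{\alpha\beta}=A_{\alpha\beta}$ for all $\alpha,\beta$.
\end{theorem}

\begin{proof}
Choose a compact interval $\Theta$ on which (N1) and (N2) hold and $a_\pp a_\sh\ne0$. Let $x=r\bm e(\theta)$, with $\theta\in\Theta$ and $r$ large.

\emph{Step 1: $F(\cdot,\cdot;x)$ vanishes identically.} By Lemma \ref{lm:gal}, the irreducible polynomial $\Omega$ divides $F(\cdot,\cdot;x)$. The quotient is bilinear. Since $\Omega$ is nondegenerate, there is a linear map $M=M(x)$ such that
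\[
F(\cdot,\zeta;x)=l\cdot Ml,\qquad l=\Omega(\cdot,\zeta).
\]
These quadratic forms lie in the span of the four components of $\bm w^T(\cdot)$ and $\bm w^{\tilde T}(\cdot)$. If $M\ne0$, Lemma \ref{lm:alg} shows that this span is $\mathcal V$, so all its elements have rank at most two. However, it contains
\[
(a_\pp\bm d_\pp-a_\sh\bm d_\sh)\cdot\bm w^T(\xi)=\sum_{i,j}\xi_i\xi_j\big(a_\pp^2\,\bm d_\pp\cdot\bm W^T_{ij}\bm d_\pp-a_\sh^2\,\bm d_\sh\cdot\bm W^T_{ij}\bm d_\sh\big).
\]
By Lemma \ref{lm:asy}(i), in the variables $r^{-1/2}\Gamma_ie^{\ii k_ir}\xi_i$ the matrix of this form converges uniformly to a block diagonal matrix. The blocks are $a_\pp^2(A_{\pp\pp}(\theta_i,\theta_j))$ and $-a_\sh^2(A_{\sh\sh}(\theta_i,\theta_j))$. The first is nonzero by (N2), and the second is invertible by (N1). So the rank is at least three for large $r$, and $M=0$.

The families $(\bm w^T_{ij})$ and $(\bm w^{\tilde T}_{ij})$ therefore have the same Hermitian Gram matrix. Hence there is a unitary $2\times2$ matrix $\bm Q(x)$ such that
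\begin{equation}\label{e1}
\bm w^{\tilde T}_{ij}=\bm Q\,\bm w^T_{ij}\quad\text{for all }i,j.
\end{equation}
For $i=(\pp,+)$ and $i=(\sh,+)$, the vectors $re^{-2\ii k_ir}\bm w^T_{ii}$ have linearly independent limits. Solving for $\bm Q$, we see that it has an asymptotic expansion in powers of $1/r$ with smooth coefficients on $\Theta$.

\emph{Step 2: $\bm Q$ is asymptotically a constant scalar.} Let $c\in\C$, and suppose that the expansion of $\bm Q-c\bm I$ is not zero:
\[
\bm Q-c\bm I=r^{-n}\big(\bm X(\theta)+r^{-1}\bm Y(\theta)+O(r^{-2})\big),\qquad\bm X\not\equiv0.
\]
We claim that $n=0$ and that $\bm X$ is a constant multiple of $\bm I$.

Put $S=\tilde T-cT$. By \eqref{e1}, $\bm w^S_{ii}=(\bm Q-c\bm I)\bm w^T_{ii}=O(r^{-n-1})$. The function $A^S_{\alpha\alpha}(\theta+t,\theta-t)$ is analytic and even in $t$. By Lemma \ref{lm:asy}(ii), it vanishes to order at least $2n$ at $t=0$. Let $g(\theta)$ be its coefficient of $t^{2n}$, and write $g_i=g(\theta_i)$ and $b_i=b_\alpha(\theta_i)$. We apply Lemma \ref{lm:asy}(ii) to $S$ and to $T$, and compare. The leading terms give
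\[
\bm X\bm d_\alpha=x_\alpha\bm d_\alpha,\qquad C_{i,n}g_i=C_{i,0}x_\alpha b_i
\]
for scalar functions $x_\pp,x_\sh$. Let $\beta$ be the type different from $\alpha$, so that $\bm d_\alpha'=\pm\bm d_\beta$. Put $y_\alpha=\bm d_\alpha'\cdot\bm Y\bm d_\alpha$. At the next order, the $\bm d_\alpha'$-components give
\[
x_\beta\frac{a_\alpha b_i'}{2\ii k_i}+a_\alpha b_iy_\alpha=\frac{a_\alpha(x_\alpha b_i)'-2na_\alpha'x_\alpha b_i}{2\ii k_i},
\]
that is,
\begin{equation}\label{e2}
2\ii k_iy_\alpha=x_\alpha'-2n\frac{a_\alpha'}{a_\alpha}x_\alpha+(x_\alpha-x_\beta)\frac{b_i'}{b_i},\qquad i=(\alpha,\pm).
\end{equation}
Subtracting the equations for the two signs, we find
\[
4\ii\kappa_\alpha y_\alpha=(x_\alpha-x_\beta)L_\alpha.
\]
The off-diagonal entries of a unitary $2\times2$ matrix have equal moduli. Applied in the basis $\bm d_\pp,\bm d_\sh$, this gives $|y_\pp|=|y_\sh|$. Condition (N2) now forces $x_\pp=x_\sh$ and $y_\pp=y_\sh=0$. Equation \eqref{e2} becomes $x_\pp'=2n(a_\alpha'/a_\alpha)x_\pp$ for both $\alpha$. But $a_\pp'=a_\sh$ and $a_\sh'=-a_\pp$, so
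\[
\frac{a_\pp'}{a_\pp}-\frac{a_\sh'}{a_\sh}=\frac1{a_\pp a_\sh}\ne0.
\]
Hence $nx_\pp=0$ and $x_\pp'=0$, which proves the claim.

\emph{Step 3.} The claim with $c=0$ gives $\bm Q=c_0\bm I+O(r^{-1})$ for a constant $c_0$ of modulus one. The claim with $c=c_0$ then gives $\bm Q=c_0\bm I+O(r^{-\infty})$. By \eqref{e1} and Lemma \ref{lm:asy}(iii), $\tilde A_{\alpha\beta}=c_0A_{\alpha\beta}$ for all $\alpha,\beta$. Finally, $c_0=1$ by (N3) and Lemma \ref{lm:opt}.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

Consider the event that $\rho$ belongs to $\mathcal R$, is nondegenerate at $\omega$, and satisfies \eqref{b3} for all $(\psi,\nu)$ in a fixed countable dense set. By Lemma \ref{lm:R}, Theorem \ref{thm:nd} and Lemma \ref{lm:sym}, it has probability one. On this event, \eqref{a5} implies that the far-field patterns agree, by Theorem \ref{thm:phase}. Theorem \ref{thm:ff} then gives $\tilde\rho=\rho$.

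Suppose in addition that $\tilde\rho$ is a realization of a second field, with parameters $(\tilde m,\tilde\phi)$, taken from the corresponding event. Then one distribution satisfies \eqref{b3} for both sets of parameters. If $m<\tilde m$, this would force $\phi\equiv0$, and symmetrically if $\tilde m<m$. Hence $\tilde m=m$, and \eqref{b3} gives $\tilde\phi=\phi$. \qed

\subsection{The proof of Theorem \ref{thm2}}

By the analytic Fredholm theorem, $T$ and $\tilde T$ are meromorphic in $\Re\omega>0$. All positive frequencies outside a discrete set are admissible for both potentials, and we consider only these. The function $\bm u^s(x,\omega,\bm a)\cdot\overline{\bm u^s(x,\bar\omega,\bm a)}$ is meromorphic, so \eqref{a5} holds at all of them. Nondegeneracy is replaced by the following consequence of the classical logarithmic expansion at low frequencies (cf.\ \cite{Va}).

\begin{lemma}\label{lm:low}
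Let $S=\tilde T\pm T$. Let $b(\omega)$ be a finite sum of terms $S(\bm f_\omega,\bm g_\omega)$, where $\bm f_\omega,\bm g_\omega\in\bm H^1(B)$ are entire in $\omega$. Let $b^*(\omega)$ be the same sum with $S^*$ in place of $S$. If $b\not\equiv0$, then $b(\omega)\ne0$ for small $\omega>0$, and $b^*(\omega)/b(\omega)\to1$ as $\omega\to0$.
\end{lemma}

\begin{proof}
Put $\ell=\log\omega-\ii\pi/2$. Inserting the series of $H_0^{(1)}$ into \eqref{a2} gives
\[
K=K_0(\omega)+\ell K_1+\omega\ell K_2(\omega).
\]
Here $K_0,K_2$ are entire families of compact operators, $K_1$ has rank at most two, and all three are real for real $\omega$. Thus $T^*$ is obtained from $T$ by replacing $\ell$ with $\bar\ell$.

The operator $I+K_0(0)$ is the sum of an invertible operator and one of finite rank. Hence $I+K=\mathsf B(\omega,\omega\ell)+\mathsf U(\ell)\mathsf V$, where $\mathsf B$ is holomorphic and invertible near $(0,0)$, $\mathsf V$ maps into some $\C^k$, and $\mathsf U$ is affine in $\ell$. Then
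\[
(I+K)^{-1}=\mathsf B^{-1}-\mathsf B^{-1}\mathsf U(I+\mathsf V\mathsf B^{-1}\mathsf U)^{-1}\mathsf V\mathsf B^{-1}.
\]
The same holds for $\tilde K$. By Cramer's rule, $b$ is a quotient of two polynomials in $\ell$ whose coefficients are convergent power series in $(\omega,\omega\ell)$. The function $b^*$ is the same quotient with $\bar\ell$ in place of $\ell$. Each nonzero expression of this kind equals $\omega^p(P(\ell)+o(1))$ for some $p$ and some polynomial $P\ne0$. The same $p$ and $P$ serve for $\bar\ell$, and $P(\bar\ell)/P(\ell)\to1$.
\end{proof}

Put $S_\pm=\tilde T\pm T$. Then
\begin{equation}\label{e3}
2F(\xi,\zeta;x)=\bm w^{S_+}(\xi)\cdot\bm w^{S_-^*}(\zeta)+\bm w^{S_-}(\xi)\cdot\bm w^{S_+^*}(\zeta).
\end{equation}
Note also that $A^{S^*}_{\alpha\beta}(\theta_1,\theta_2)=\overline{A^S_{\alpha\beta}(\theta_1+\pi,\theta_2+\pi)}$. In particular, $A^{S^*}_{\alpha\alpha}$ and $A^S_{\alpha\alpha}$ vanish to the same order on the diagonal.

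Assume first that $\lambda+\mu\ne0$, and fix $\alpha$. Suppose that neither of the functions $A^{S_\pm}_{\alpha\alpha}(\theta+t,\theta-t)$ vanishes identically in $(\theta,t,\omega)$. Let $b_\pm(\theta,\omega)$ be their first Taylor coefficients in $t$ which are not identically zero. Apply Lemma \ref{lm:gal} with $\xi=\zeta$ equal to the coordinate vector of index $(\alpha,+)$. By \eqref{e3} and Lemma \ref{lm:asy}(ii), the leading term as $r\to\infty$ gives
\begin{equation}\label{e4}
b_+b_-^*+b_-b_+^*=0.
\end{equation}
Choose $\theta$ so that neither $b_+(\theta,\cdot)$ nor $b_-(\theta,\cdot)$ vanishes identically. Dividing \eqref{e4} by $b_+b_-$ and letting $\omega\to0$, we get $2=0$ from Lemma \ref{lm:low}.

Hence one of $A^{S_\pm}_{\alpha\alpha}$ vanishes at all frequencies. If $A^{S_+}_{\alpha\alpha}\equiv0$, add the identities \eqref{c4} for $T$ and $\tilde T$ with $\bm f=\bm f_\alpha^\theta$. This gives $A_{\alpha\beta}=\tilde A_{\alpha\beta}=0$ for both $\beta$. We conclude that $A^{S_-}_{\pp\pp}\equiv A^{S_-}_{\sh\sh}\equiv0$ in all cases, and that $A^{S_-}_{\pp\sh}\equiv0$ unless both $A^{S_+}_{\pp\pp}$ and $A^{S_+}_{\sh\sh}$ are nontrivial.

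In this remaining case, fix a frequency at which both are nontrivial. Take $\xi$ as above and $\zeta=\xi^+$ in \eqref{e3}. By Lemmas \ref{lm:gal} and \ref{lm:asy}(iii),
\[
\bm w^{S_+}_{(\alpha,+)(\alpha,+)}\cdot\bm w^{S_-^*}_{(\pp,+)(\sh,+)}=O(r^{-\infty}),\qquad\alpha=\pp,\sh.
\]
On a suitable interval of $\theta$, the first factor tends to $\bm d_\alpha$ after a normalization of polynomial size, by Lemma \ref{lm:asy}(ii). So the second factor is $O(r^{-\infty})$ there, and Lemma \ref{lm:asy}(iii) gives $A^{S_-}_{\pp\sh}\equiv0$.

Now let $\lambda+\mu=0$. Then $\bm G$ is a scalar multiple of $\bm I$. For each of the forms above,
\[
A^S_{\alpha\beta}(\theta_1,\theta_2)=\bm d_\alpha(\theta_1)\cdot\bm d_\beta(\theta_2)\,A^S_0(\theta_1,\theta_2)
\]
with a symmetric analytic function $A_0^S$. Sum formula \eqref{B1} of Appendix \ref{app:2} over $\alpha,\beta$ with both signs plus. The matrix in the integrand becomes $A_0^S\bm I$. Hence $\bm w^S(\xi^+)=C_ne^{2\ii\kappa_\sh r}r^{-n-1}(b+O(r^{-1}))\bm a$ with $C_n\ne0$, where $b$ and $n$ are as in Lemma \ref{lm:asy}(ii). The identity $F(\xi^+,\xi^+;x)=0$ therefore yields \eqref{e4} again. As before, $A^{S_-}_{\pp\pp}\equiv0$, and so $A_0^{S_-}\equiv0$.

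In every case, all far-field patterns agree at some frequency. Theorem \ref{thm:ff} gives $\tilde\rho=\rho$. \qed

\section{Conclusion}\label{sec:6}

For the planar elastic wave equation with distinct wave speeds, the backscattered amplitude for one polarization at one frequency almost surely determines a Gaussian potential of any order $-m<0$, together with the principal symbol of its covariance. With a short frequency band, the amplitude determines every potential in $\mathcal R$ for which the direct problem is well-posed there.

We have not shown that one frequency suffices for every potential. Radial potentials, for example, violate (N2), and for them we have only Theorem \ref{thm2}. The same is true when $\lambda+\mu=0$. We also give no stability estimate. In three dimensions the Green tensor has no logarithmic monodromy, so Lemma \ref{lm:gal} does not carry over and a different argument would be needed.

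\appendix

\section{Proof of Lemma \ref{lm:R}(ii)}\label{app:1}

We use a crude bound for oscillatory integrals with singular amplitudes.

\begin{lemma}\label{lm:osc}
Let $q$ be a holomorphic quadratic polynomial on $\C^k$, and let $l_1=\partial q/\partial z_1,l_2,\dots,l_J$ be nonconstant complex affine functions. Let $\mathcal B\in L^p(\C^k)$, $p>1$, have compact support. Suppose that $\mathcal B$ is smooth where no $l_j$ vanishes, with $|\mathcal B|+|\nabla\mathcal B|\le C(\min_j|l_j|)^{-C}$. Then, for some $\delta>0$,
\[
\Big|\int e^{\ii\tau\Re q}\mathcal B\Big|\lesssim\tau^{-\delta},\qquad\tau\ge1.
\]
The bound is uniform when $\mathcal B$ and the lower order terms of $q$ vary, provided that the bounds on $\mathcal B$ and its support are uniform.
\end{lemma}

\begin{proof}
Split the integral with a smooth cutoff to the set $\{\min_j|l_j|\le\varepsilon\}$. Within the support of $\mathcal B$ this set has measure $O(\varepsilon^2)$, so it contributes $O(\varepsilon^{2-2/p})$. In the other part, integrate by parts once using $\partial_{z_1}e^{\ii\tau\Re q}=\frac{\ii\tau}2l_1e^{\ii\tau\Re q}$. This gives $O(\tau^{-1}\varepsilon^{-C-2})$. Take $\varepsilon=\tau^{-1/(2C+4)}$.
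\end{proof}

The potential $V$ is affine in $\omega^2$, and $t_n$ is a polynomial in $\omega^2$ of degree at most $n$. It therefore suffices to prove \eqref{d4} almost surely for each fixed $\omega$, with $\sigma$ and $N$ independent of $\omega$. Fix $\sigma\in(1-\frac{m_0}2,1)$.

Let $M_k(z_1,\dots,z_k)$ be the $k$th moment function of $V$. By Wick's formula, it is a sum of products of factors $\mathcal K_\rho(z_i,z_j)$ and $-\omega^2\chi(z_l)$, in which each variable occurs once. By \eqref{b1}, $M_k\in L^{p_0}$ whenever $1<p_0<2/(2-m_0)$. The moment formulas below are first obtained for a mollification of $\rho$. They pass to the limit because the mollified fields converge in every $L^k(\mathbb P;H^{-\sigma})$, while their moment functions converge in $L^{p_0}$.

\emph{The first limit in \eqref{d4}.} The kernel $g_\sigma$ of $(1-\Delta)^{-\sigma}$ satisfies $|\partial^\gamma g_\sigma(z)|\lesssim|z|^{2\sigma-2-|\gamma|}$, and
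\[
\E\eta^2=\iint g_\sigma(z_1-z_2)M_2(z_1,z_2)e^{\ii\tau\Re[(z_1-z_0)^2-(z_2-z_0)^2]}dz_1dz_2.
\]
Since $2\sigma+m_0>2$, the amplitude lies in $L^p$ for some $p>1$. Lemma \ref{lm:osc} gives $\E\eta^2\lesssim\tau^{-\delta}$ uniformly in $z_0$. The moments of a Gaussian element of a Hilbert space are comparable, so $\E\eta^N\lesssim\tau^{-N\delta/2}$. Choose $N\ge2$ with $N\delta>2$. Then the expectations of $\tau\int_B\eta^Ndz_0$ are summable over $\tau=2^j$, which proves the first limit.

\emph{The second limit in \eqref{d4}.} Fix $n\ge2$. Label the first and second components by $\epsilon=-1$ and $\epsilon=1$. Then $\mathsf E_{\epsilon\epsilon}=E^\epsilon$, and $\mathsf M_{\epsilon\epsilon'}$ is a constant multiple of $E^{-(\epsilon+\epsilon')/2}$. Thus $t_n$ is a linear combination, over signs with $\epsilon_1=\epsilon_n=1$, of the terms
\begin{equation}\label{A1}
\int\mathcal A(z,y)\prod_{j=1}^nV(z_j)E(z_j)^{\epsilon_j}\prod_{j=1}^{n-1}E(y_j)^{-(\epsilon_j+\epsilon_{j+1})/2}\,dy\,dz.
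\end{equation}
Here $\mathcal A=\prod_{j<n}k_j(z_j-y_j)\chi(y_j)k_j'(y_j-z_{j+1})$, and each of $k_j,k_j'$ is $1/z$ or $1/\bar z$.

List all the points $z_j,y_j$ as $p_l$, and let $\nu_l$ be the exponent of $E(p_l)$. Then $\sum\nu_l=\frac12(\epsilon_1+\epsilon_n)=1$. With $c=\sum\nu_lp_l$, it follows that
\[
\sum_l\nu_l(p_l-z_0)^2=(z_0-c)^2+q_0(z,y),\qquad q_0=\sum_l\nu_lp_l^2-c^2.
\]
Multiplying \eqref{A1} by $\frac\tau\pi\psi(z_0)$ and integrating over $z_0$, we obtain
\[
I_\tau=\int\mathcal A\,\psi_\tau(c)e^{\ii\tau\Re q_0}\prod_jV(z_j)\,dy\,dz.
\]
Hence $\E|I_\tau|^2$ is an oscillatory integral with $q=q_0(z,y)-q_0(z',y')$ and amplitude
\[
\mathcal B=M_{2n}(z,z')\mathcal A(z,y)\overline{\mathcal A(z',y')}\,\psi_\tau(c)\overline{\psi_\tau(c')}.
\]
The function $\partial q/\partial z_1=2(z_1-c)$ contains the term $-2z_n$, so it is nonconstant. The pointwise bounds in Lemma \ref{lm:osc} follow from \eqref{b1} and the boundedness of $\psi_\tau$ in $C^1$. For $1<p<\min\{p_0,2\}$,
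\[
\int|\mathcal A|^pdy\lesssim\prod_{j<n}|z_j-z_{j+1}|^{2-2p}.
\]
If $p$ is close to one, this product lies locally in the space dual to $L^{p_0/p}$. By H\"older's inequality, $\mathcal B$ is then bounded in $L^p$. Lemma \ref{lm:osc} gives $\E|I_\tau|^2\lesssim\tau^{-\delta}$ for some $\delta>0$. Summing over $\tau=2^j$ shows that $I_\tau\to0$ almost surely. Since $\Psi$ is countable, the proof is complete. \qed

\section{Proof of Lemma \ref{lm:asy}}\label{app:2}

By the asymptotics of the Hankel functions, $r^{1/2}e^{-\ii k_ir}\bm G_i$ has an expansion in powers of $1/r$ in $C^1(\overline B)$. The two expansions with phases $e^{\pm\ii\kappa_\alpha r}$ are uniquely determined by $\bm G_\alpha^+-\bm G_\alpha^-$. They must therefore be the contributions of the two stationary points in \eqref{c3}. Let $\vartheta$ be an even cutoff with small support, equal to one near zero. Using $\bm d_\alpha(\theta+\pi)=-\bm d_\alpha(\theta)$, we get for both signs
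\[
\bm G_i=\frac{\ii c_\alpha^2}{4\pi}\int e^{\ii k_ir\cos t}\bm f_\alpha^{\theta_i+t}\,\bm d_\alpha(\theta+t)^\top\vartheta(t)\,dt+O(r^{-\infty}).
\]
Consequently,
\begin{align}\label{B1}
\bm W^S_{ij}={}&-\frac{c_\alpha^2c_\beta^2}{16\pi^2}\iint e^{\ii r(k_i\cos t_1+k_j\cos t_2)}A^S_{\alpha\beta}(\theta_i+t_1,\theta_j+t_2)\notag\\
&\times\bm d_\alpha(\theta+t_1)\odot\bm d_\beta(\theta+t_2)\,\vartheta(t_1)\vartheta(t_2)\,dt_1dt_2+O(r^{-\infty}).
\end{align}
Part (i) and the ``if'' statement in (iii) follow from this formula and the stationary phase theorem \cite[Theorem 7.7.5]{Ho}.

The phase in \eqref{B1} is even, so only the even part of the amplitude contributes. Suppose that this part equals $P+O(|(t_1,t_2)|^{2n+2})$, where $P$ is a homogeneous polynomial of degree $2n$. Then the integral is a fixed nonzero multiple of
\begin{equation}\label{B2}
r^{-1}e^{\ii(k_i+k_j)r}\big(\mathcal E[P]+O(r^{-n-1})\big).
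\end{equation}
Here $\mathcal E$ is the formal expectation for independent centered Gaussian variables $t_1,t_2$ with variances $v_1=(\ii k_ir)^{-1}$ and $v_2=(\ii k_jr)^{-1}$.

For (ii), write $t_1=s+t$ and $t_2=s-t$. The variables $s,t$ are independent, with variance $v=(2\ii k_ir)^{-1}$. In the basis $\bm d_\alpha,\bm d_\alpha'$, the amplitude is
\[
\big(b_i(\theta+s)t^{2n}+O(t^{2n+2})\big)
\begin{bmatrix}\cos t_1\cos t_2&\frac12\sin2s\\ \frac12\sin2s&\sin t_1\sin t_2\end{bmatrix}.
\]
The even parts of the $(1,1)$, $(1,2)$ and $(2,2)$ entries begin with $b_it^{2n}$, $b_i's^2t^{2n}$ and $b_i(s^2-t^2)t^{2n}$. Their expectations are $\mathcal E[t^{2n}]=(2n-1)!!\,v^n$ times $b_i$, $vb_i'$ and $-2nvb_i$, respectively. Since $\bm a=a_\alpha\bm d_\alpha+a_\alpha'\bm d_\alpha'$, formula \eqref{B2} gives (ii).

It remains to prove the ``only if'' statement in (iii). For $\alpha=\beta$, it follows from (ii) and analyticity. Let $(\alpha,\beta)=(\pp,\sh)$, and suppose that
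\[
A^S_{\pp\sh}(\theta_1,\theta_2)=b(\theta_1)(\theta_1-\theta_2)^N+O(|\theta_1-\theta_2|^{N+1}),\qquad b\not\equiv0.
\]
Shrink the interval so that $ba_\pp a_\sh\ne0$ on it. In the basis $\bm d_\pp,\bm d_\sh$, the tensor product in \eqref{B1} is
\[
\begin{bmatrix}-\cos t_1\sin t_2&\frac12\cos(t_1+t_2)\\ \frac12\cos(t_1+t_2)&\sin t_1\cos t_2\end{bmatrix}.
\]
By hypothesis, every coefficient in the expansion of $\bm W^S_{ij}$ annihilates $\bm a$. Being symmetric, it is a multiple of
\begin{equation}\label{B3}
\begin{bmatrix}a_\sh^2&-a_\pp a_\sh\\-a_\pp a_\sh&a_\pp^2\end{bmatrix}.
\end{equation}
The even moments of $t_1-t_2$ are nonzero, since $v_1+v_2\ne0$. If $N=2n$, then \eqref{B2} shows that the coefficient of $r^{-n-1}$ has zero diagonal and a nonzero off-diagonal entry. This contradicts \eqref{B3}. If $N=2n-1$, the diagonal entries of that coefficient are proportional to
\[
-\mathcal E[t_2(t_1-t_2)^N]=Nv_2\,\mathcal E[(t_1-t_2)^{N-1}]
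\]
and
\[
\mathcal E[t_1(t_1-t_2)^N]=Nv_1\,\mathcal E[(t_1-t_2)^{N-1}].
\]
They are nonzero and have the constant ratio $\kappa_\pp/\kappa_\sh$. But $a_\sh^2/a_\pp^2$ is not constant on any interval, which again contradicts \eqref{B3}. Hence $A^S_{\pp\sh}$ vanishes to infinite order on the diagonal, and so identically. \qed

\end{document}
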